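# The extended moduli space of a special Lagrangian as a transverse intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov's theorem says that the special Legendrian deformations of the odd conormal bundle of a compact special Lagrangian $X$ form a smooth supermanifold with tangent space $\Pi H^*(X,\mathbb R)$. We give a short proof. Over McLean's moduli space, each of the two defining equations becomes linear in a suitable chart: one says "closed", the other "coclosed". The Hodge decomposition makes the two solution sets transverse, and a finite iteration finds their intersection.

## 1. Introduction

### The statement

Let $(Y,J,\omega)$ be a Kähler manifold of complex dimension $m$, with metric $g=\omega(\cdot,J\cdot)$ and a nowhere vanishing holomorphic $m$-form $\Omega$. Let $X\subset Y$ be a compact special Lagrangian submanifold, so that $\omega|_X=0$ and $\operatorname{Im}\Omega|_X=0$. The volume form $\Omega|_X$ orients $X$.

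We recall the definitions of [M]. Repeated indices are summed. The supermanifold $\mathcal Y=\Pi T^*Y$, with coordinates $(u^a,\psi_a)$, carries
$$\theta=du^a\,\psi_a,\qquad \widehat\omega=\omega^{ab}\psi_a\psi_b .$$
If $z^a$ are holomorphic coordinates on $Y$, write a covector as $\psi=\operatorname{Im}(\zeta_a\,dz^a)$. Then $(z,\zeta)$ are holomorphic coordinates on $\mathcal Y$, and $\theta=\operatorname{Im}\theta_c$ for the holomorphic form $\theta_c=dz^a\,\zeta_a$. The form $\Omega=\kappa(z)\,dz^1\wedge\dots\wedge dz^m$ induces the holomorphic Berezinian section
$$\widehat\Omega=\kappa(z)^2\,[dz|d\zeta].$$
Put $\widehat{\mathcal Y}=\mathcal Y\times\mathbb R^{0|1}$, with extra odd coordinate $\varepsilon$, and $\widehat\theta=d\varepsilon+\theta$.

A *family* over a supermanifold $S$ is a sub-supermanifold $\mathcal F\subset\widehat{\mathcal Y}\times S$, proper and submersive over $S$, with fibres of dimension $m|m$. It is *Legendrian* if $\widehat\theta|_{\mathcal F}=0$. It is *special Legendrian* if moreover
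$$\widehat\omega|_{\mathcal F}=0,\qquad \operatorname{Im}(\widehat\Omega|_{\mathcal F})=0 .$$
Forms and Berezinians are taken relative to $S$. The restriction $\widehat\Omega|_{\mathcal F}$ is the section of the complexified Berezinian given by the change-of-variables formula. It is defined when the Jacobian of $(z,\zeta)$ along the fibres is invertible. We take $d$ to preserve parity, and odd derivatives act from the left.

Let $\mathcal X=\Pi N^*X\subset\{\varepsilon=0\}$ be the odd conormal bundle of $X$.

**Theorem.** *There is an open neighbourhood $U$ of $0$ in $H^1(X,\mathbb R)$ with the following property. Let $\mathcal M\subset\Pi H^*(X,\mathbb R)$ be the open sub-supermanifold on which the $H^1$-component lies in $U$.*

1. *$\mathcal M$ carries a special Legendrian family whose fibre at $0$ is $\mathcal X$.*
2. *This family is maximal. If a special Legendrian family over any supermanifold $S$ has one of these fibres as its fibre at $s_0$, then near $s_0$ it is the pull-back by a unique morphism to $\mathcal M$.*
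3. *The tangent superspace $T_0\mathcal M$ is canonically isomorphic to $\Pi H^*(X,\mathbb R)$.*

This is the Main Theorem of [M], with the moduli space made explicit. No smallness is required in the directions $H^k$ with $k\ne1$.

### Previous work

McLean [McL] proved that the special Lagrangian deformations of $X$ form a manifold with tangent space $H^1(X,\mathbb R)$. See [J, §2.4] for the case where $g$ is not Ricci-flat, and [FLSV] for a later approach to ordinary calibrated submanifolds.

The only earlier proof of the extended theorem that I know is Merkulov's [M]. It applies the Banach implicit function theorem to a nonlinear map on forms of all degrees. For this, the two components of the map must take exact and coexact values respectively. The argument for coexactness uses square roots of Berezinians, Schwarz's integration over Lagrangian sub-supermanifolds [S], and homological invariance of such integrals [AKSZ]. This step is delicate: see the remark in §6.

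### What is new

The new point is that, beyond McLean's theorem, there is no obstruction to compute.

- In terms of a generating function $f$, the equation $\widehat\omega=0$ says exactly that $f$ is closed (§2).
- The same Legendrians are obtained from conormal bundles by flowing for *imaginary time* along a nilpotent Hamiltonian $h$. The equation $\operatorname{Im}\widehat\Omega=0$ says exactly that $h$ is coclosed, because $\sin t/t$ is an invertible power series (§4).
- The change of chart $h\mapsto f$ is the identity to leading order, and closed and coclosed forms together span all forms (§5).

The proof needs no integration on supermanifolds, no square roots of Berezinians, and no separate computation of the Zariski tangent space. The only nonlinear analysis is McLean's classical scalar equation, treated in the appendix. No result of [M] is used.

Several ingredients have precedents. Generating functions are used in [M, §4.2]. Imaginary-time flows are familiar in Kähler geometry [MN]. They are the geodesics of totally real submanifolds of Lotay and Pacini [LP], and need not exist for smooth data; ours exist because they are polynomial in time. The role of volume-preserving flows in special Lagrangian geometry goes back to Donaldson [D] and Hitchin [H]. The map $K$ in §5 is modelled on Kuranishi's [Ku].

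### Standard tools

We use Weinstein's theorem [W]: a neighbourhood of a compact Lagrangian $X$ is symplectomorphic, relative to $X$, to a neighbourhood of the zero section of $T^*X$.

We also use Hodge theory. Write $A^*(X)$ for the differential forms on $X$, and $Q$ for their de Rham differential.

**(H)** *Let $g_s$ be metrics and $v_s$ positive volume forms on $X$, depending smoothly on parameters $s$. Let $Q^*$ be the adjoint of $Q$ for $\int g_s(\cdot,\cdot)\,v_s$. Then*
$$A^*(X)=\operatorname{im}Q\oplus\ker Q^* .$$
*The projection $P$ onto $\operatorname{im}Q$ preserves degrees and takes smooth families of forms to smooth families.*

Indeed $P=QQ^*G$, and the Green operator $G$ depends smoothly on $s$ because the kernel of the Laplacian has constant dimension [K, §7.1]. Each class $[\beta]$ has a unique harmonic (closed and coclosed) representative, namely $(1-P)\beta$.

The components of $X$ deform independently, so we assume that $X$ is connected.

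## 2. The first chart

Identify a neighbourhood of $X$ in $Y$ with one in $T^*X$. In cotangent coordinates $(x^j,y_j)$ we have $\omega=dx^j\wedge dy_j$. Write a covector on $Y$ as $\psi=\chi_j\,dx^j+\xi^j\,dy_j$. Then
$$\widehat\omega=2\,\xi^j\chi_j,\qquad \widehat\theta=dE+dx^j\,\chi_j-d\xi^j\,y_j,\qquad\text{where } E=\varepsilon+y_j\xi^j. \tag{1}$$
The function $E$ and the projection $(x,\xi)$ to $\Pi TX$ do not depend on the coordinates $x$.

This projection identifies $\mathcal X=\{y=\chi=\varepsilon=0\}$ with $\Pi TX$, through the canonical isomorphism $TX\to N^*X$, $v\mapsto\omega(v,\cdot)$. Thus functions on $\mathcal X$ are forms on $X$, and $Q=\xi^j\,\partial/\partial x^j$.

Call a family a *graph* if $(x,\xi)$ maps it isomorphically onto $\mathcal X\times S$.

**Lemma 1.** *Legendrian graphs correspond bijectively to odd functions $f$ on $\mathcal X\times S$, by*
$$\mathcal F_f:\qquad E=f,\qquad y_j=\frac{\partial f}{\partial\xi^j},\qquad \chi_j=-\frac{\partial f}{\partial x^j},$$
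*subject only to the reduced fibres lying in the Weinstein neighbourhood. Moreover $\widehat\omega|_{\mathcal F_f}=-2Qf$.*

*Proof.* On a graph, $E$, $y$ and $\chi$ are functions on $\mathcal X\times S$. Both claims can now be read off from (1). ∎

Until §6, $S$ is a coordinate domain, with even coordinates $s$ and odd coordinates $\lambda$. Grade functions on $\mathcal X\times S$ by total degree in $(\xi,\lambda)$. Let $I^n$ be the ideal of functions of degree at least $n$; it is zero for large $n$. Put
$$B=\{\text{odd functions in }I^3\}.$$
Every odd function splits uniquely as
$$f=\alpha_s+c+f_+,\qquad \alpha_s=\alpha_j(x,s)\,\xi^j,\quad c=c_a(x,s)\,\lambda^a,\quad f_+\in B. \tag{2}$$
It is closed if and only if all three terms are closed. The reduced fibre of $\mathcal F_f$ at $s$ is the graph $X_s$ of the 1-form $\alpha_s$.

Fix a small open $C^{1,1/2}$-ball $\mathcal U$ about $0$ in the space of 1-forms. We require that each $\alpha\in\mathcal U$ has its graph in the Weinstein neighbourhood and satisfies $\operatorname{Re}\alpha^*\Omega>0$, where $\alpha$ is viewed as a map $X\to Y$.

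A Legendrian family is *near $\mathcal X$* if it is a graph $\mathcal F_f$ with all $\alpha_s\in\mathcal U$. By properness and the inverse function theorem, if one fibre is near $\mathcal X$, then so is the family over a neighbourhood of that point.

## 3. The terms of degree one

**Lemma 2 (McLean).** *If $\mathcal U$ is small enough, $\alpha\mapsto[\alpha]$ is a bijection from the forms in $\mathcal U$ with special Lagrangian graph onto an open set $U\subset H^1(X,\mathbb R)$ containing $0$. The inverse is a smooth family of 1-forms.*

A proof is in the appendix.

Let $\mathcal F_f$ be near $\mathcal X$, with $Qf=0$. Then $\alpha_s$ is closed and $c$ is a function on $S$. So we may *recentre*, replacing $y$ by $y-\alpha_s$ and $\varepsilon$ by $\varepsilon-c$. The new coordinates $(x,y)$ are again Darboux, $\xi$ is unchanged, and (1) still holds. The generating function becomes $f_+$.

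In the new coordinates, let $\iota:\mathcal X\times S\to\mathcal Y$ be given by $y=\chi=0$. It parametrizes the conormal bundles of the $X_s$. Write $\partial_j=\partial/\partial x^j$ for the coordinate fields of $X_s$, and put
$$g_{jk}=g(\partial_j,\partial_k),\qquad \pi_j=g_{jk}\xi^k,\qquad \alpha_s^*\Omega=\rho\,dx^1\wedge\dots\wedge dx^m,$$
using oriented coordinates $x$. Since $dy_j=\omega(\partial_j,\cdot)$, we have
$$dy_j(J\partial_k)=g_{jk}. \tag{3}$$
Along $\iota$ we have $\psi=\xi^k\,dy_k$, so
$$\zeta_a\,\partial_jz^a=\psi(J\partial_j)+i\psi(\partial_j)=\pi_j .$$
The Jacobian of $(z,\zeta)$ with respect to $(x,\pi)$ is therefore block triangular. Its diagonal blocks are $(\partial_jz^a)$ and the inverse transpose of that matrix. Its Berezinian is $\det(\partial_jz^a)^2$, and so
$$\iota^*\theta_c=dx^j\,\pi_j,\qquad \iota^*\widehat\Omega=\mu:=\rho^2\,[dx|d\pi]. \tag{4}$$

The map $\mathcal F_f\to\mathcal Y$ agrees with $\iota$ modulo $I^2$. Hence $\widehat\Omega|_{\mathcal F_f}$ is defined and equals $\mu$ modulo $I$. If $\mathcal F_f$ is special, then $\rho^2$ is real. As $\operatorname{Re}\rho>0$, $\rho$ is then real. Thus **the reduced fibres $X_s$ of a special Legendrian family near $\mathcal X$ are special Lagrangian**.

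In §§4–5 we fix a smooth family $\alpha_s\in\mathcal U$ with special Lagrangian graphs, fix a closed $c$, and recentre. Both expressions in (4) are then real. It remains to find the $f\in B$ for which $\mathcal F_f$ is special.

## 4. The second chart

Use the coordinates $(x,\pi)$, which identify $\mathcal X\times S$ with $\Pi T^*X\times S$. A function $h\in B$ has the even Hamiltonian vector field
$$V=V_h=\frac{\partial h}{\partial\pi_j}\frac{\partial}{\partial x^j}-\frac{\partial h}{\partial x^j}\frac{\partial}{\partial\pi_j}.$$
If $h\in I^n$, then $V_h$ raises degrees by at least $n-1$. In particular $V$ and the Lie derivative $L_V$ are nilpotent, so all power series in them are finite sums. Direct differentiation gives
$$L_V(dx^j\,\pi_j)=-d\Big(h-\pi_j\frac{\partial h}{\partial\pi_j}\Big),\qquad L_V\mu=2(\Delta h)\,\mu, \tag{5}$$
where
$$\Delta h=\frac1\rho\,\frac{\partial}{\partial x^j}\Big(\rho\,\frac{\partial h}{\partial\pi_j}\Big).$$
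Functions of $(x,\pi)$ are polyvector fields, $\Delta$ is their divergence, and the substitution $\pi_j=g_{jk}\xi^k$ lowers indices. Integration by parts therefore gives $\Delta=-Q^*$, for the metric of $X_s$ and the volume form $\alpha_s^*\Omega$.

We now flow along $V$ for time $i$.

**Lemma 3.** *There is a map $\iota_h:\mathcal X\times S\to\mathcal Y$, with the same reduced map as $\iota$, such that*
$$\iota_h^*\tau=e^{iL_V}\iota^*\tau$$
*for every local holomorphic function, 1-form or Berezinian section $\tau$ on $\mathcal Y$.*

*Proof.* In holomorphic coordinates $w=(z,\zeta)$, define a map $j_t$ for each $t\in\mathbb C$ by $j_t^*w=e^{tV}\iota^*w$. The difference $j_t^*w-\iota^*w$ is a polynomial in $t$ with coefficients in $I^2$. Since $\tau$ is holomorphic, Taylor's formula shows that $j_t^*\tau$ is a polynomial in $t$, with no $\bar t$.

For real $t$, the map $j_t$ is $\iota$ composed with the flow of $V$, so $j_t^*\tau=e^{tL_V}\iota^*\tau$. Both sides are polynomials, so this holds for all complex $t$. Applied to the coordinates of another holomorphic chart, this identity shows that the local definitions agree. Put $\iota_h=j_i$. ∎

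Let $\sigma(t)=\sin t/t=1-t^2/6+\cdots$. Lift $\iota_h$ to a map $\widehat\iota_h$ into $\widehat{\mathcal Y}$ by giving $\varepsilon$ the value
$$\varepsilon_h=\sigma(V)\Big(h-\pi_j\frac{\partial h}{\partial\pi_j}\Big).$$

**Lemma 4.** *We have $\widehat\iota_h^{\,*}\widehat\theta=0$. Moreover, $\operatorname{Im}\iota_h^*\widehat\Omega=0$ if and only if $\Delta h=0$.*

*Proof.* The expressions in (4) are real, so Lemma 3 and (5) give
$$\iota_h^*\theta=\operatorname{Im}\,e^{iL_V}(dx^j\,\pi_j)=\sigma(L_V)L_V(dx^j\,\pi_j)=-d\varepsilon_h,$$
$$\operatorname{Im}\iota_h^*\widehat\Omega=\operatorname{Im}\,e^{iL_V}\mu=\sigma(L_V)\big(2(\Delta h)\,\mu\big).$$
The operator $\sigma(L_V)$ is the identity plus a nilpotent operator, so it is invertible. ∎

## 5. Intersecting the two conditions

Call a map $R:B\to B$ *unipotent* if, for all $n\ge3$,
$$h-h'\in I^n\quad\Longrightarrow\quad R(h)-R(h')\equiv h-h'\pmod{I^{n+1}}.$$
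**A unipotent map is bijective.** Indeed, the solutions of $R(h)=k$ are the fixed points of $h\mapsto k+h-R(h)$. This map turns congruence modulo $I^n$ into congruence modulo $I^{n+1}$. Some iterate of it is therefore constant, and it has exactly one fixed point.

**Lemma 5.** *The map $\widehat\iota_h$ parametrizes a Legendrian graph $\mathcal F_{T(h)}$ with $T(h)\in B$. The map $T:B\to B$ is unipotent.*

*Proof.* A subscript $h$ denotes pull-back by $\iota_h$. Let $b=h-h'\in I^n$, with $n\ge3$. The operator $e^{iV_h}-e^{iV_{h'}}-iV_b$ raises degrees by at least $n+1$. Hence $\zeta_h-\zeta_{h'}\in I^n$, and
$$z_h-z_{h'}\equiv i\,\frac{\partial b}{\partial\pi_k}\,\partial_kz=\frac{\partial b}{\partial\pi_k}\,dz(J\partial_k)\pmod{I^n}.$$
Taylor's formula and (3) now give
$$x_h-x_{h'}\in I^{n-1},\qquad \xi_h-\xi_{h'}\in I^n,\qquad (y_j)_h-(y_j)_{h'}\equiv g_{jk}\frac{\partial b}{\partial\pi_k}\pmod{I^n}. \tag{6}$$

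First take $h'=0$ and $n=3$. Then $x_h\equiv x$ and $y_h\equiv0$ modulo $I^2$, and $\xi_h\equiv\xi$ modulo $I^3$. So $\varphi_h=(x_h,\xi_h)$ is an automorphism of $\mathcal X\times S$ over $S$, acting as the identity on each $I^k/I^{k+1}$. By Lemmas 1 and 4, $\widehat\iota_h$ parametrizes a graph $\mathcal F_{T(h)}$, where
$$\varphi_h^*T(h)=\varepsilon_h+(y_j\xi^j)_h\in I^3 .$$

For general $h'$, the definition of $\varepsilon_h$ and (6) give, modulo $I^{n+1}$,
$$\varphi_h^*T(h)-\varphi_{h'}^*T(h')\equiv\Big(b-\pi_j\frac{\partial b}{\partial\pi_j}\Big)+g_{jk}\frac{\partial b}{\partial\pi_k}\,\xi^j=b .$$
By (6) again, $\varphi_h^*-\varphi_{h'}^*$ maps $I^3$ into $I^{n+2}$. Thus $\varphi_h^*\big(T(h)-T(h')\big)\equiv b$, and hence $T(h)-T(h')\equiv b$, modulo $I^{n+1}$. ∎

Let $B_H$ be the space of odd elements of total degree at least $3$ in $H^*(X,\mathbb R)\otimes C^\infty(S)$.

**Proposition 6.** *The map $f\mapsto[f]$ is a bijection from $\{f\in B:\mathcal F_f\text{ is special}\}$ onto $B_H$.*

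*Proof.* By Lemma 5, each $f\in B$ equals $T(h)$ for a unique $h\in B$. By Lemmas 1 and 4, $\mathcal F_f$ is special if and only if
$$Q\,T(h)=0\quad\text{and}\quad\Delta h=0 .$$
Let the projection $P$ of (H) act on $B$ coefficientwise in $\lambda$, and define
$$K(h)=Ph+(1-P)\,T(h).$$
Since $P$ is linear and preserves degrees, $K$ is unipotent, hence bijective. Moreover
$$K(h)-T(h)\in\operatorname{im}Q,\qquad K(h)-h\in\ker\Delta .$$
So $\mathcal F_f$ is special if and only if $K(h)$ is harmonic, and in that case $[f]=[K(h)]$. By (H), the harmonic elements of $B$ correspond bijectively to $B_H$. ∎

## 6. Proof of the theorem

Return to the fixed coordinates of §2. A special Legendrian family $\mathcal F_f$ near $\mathcal X$ has $Qf=0$. It therefore has a class $[f]$, which is an odd element of $H^*(X,\mathbb R)\otimes C^\infty(S)$. Such an element is the same as a morphism $S\to\Pi H^*(X,\mathbb R)$. We claim that
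$$\{\text{special Legendrian families near }\mathcal X\text{ over }S\}\longrightarrow\operatorname{Hom}(S,\mathcal M),\qquad \mathcal F_f\longmapsto[f], \tag{7}$$
is a bijection.

For a coordinate domain $S$, split $[f]=[\alpha_s]+[c]+[f_+]$ as in (2).

- By §3 and Lemma 2, the possible families $\alpha_s$ correspond bijectively to smooth maps $s\mapsto[\alpha_s]\in U$.
- The term $c$ is any function on $S$ linear in $\lambda$, and it equals its class.
- Given these two terms, Proposition 6 shows that the possible $f_+$ correspond bijectively to their classes in $B_H$.

These three pieces of data are exactly a morphism $S\to\mathcal M$, which proves the claim for coordinate domains. The definition of (7) uses no coordinates on $S$ and commutes with base change. Both sides are sheaves on $S$, so the claim holds for every $S$.

**Part 1.** Take the family over $\mathcal M$ that corresponds under (7) to the identity of $\mathcal M$. Its fibre at $0$ has class $0$, so it is $\mathcal F_0=\mathcal X$.

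**Part 2.** Suppose that a special Legendrian family has one of these fibres at $s_0$. Over a neighbourhood of $s_0$ it is near $\mathcal X$, say equal to $\mathcal F_f$. Since (7) is bijective and commutes with base change, this family is the pull-back by the morphism $[f]$ and by no other.

**Part 3.** By construction $T_0\mathcal M=\Pi H^*(X,\mathbb R)$. We check that this identification involves no choices. A vector $v\in T_0\mathcal M$ determines a normal field $\nu$ along $\mathcal X$, the infinitesimal deformation. Since $\mathcal X$ is Legendrian, the function $\widehat\theta(\nu)\in C^\infty(\mathcal X)=A^*(X)$ is well defined.

Along $\mathcal X$, formula (1) reads $\widehat\theta=dE$. So $\widehat\theta(\nu)=v(f)$, where $f$ generates the family over $\mathcal M$. This form is closed, and its class is $v$ because $[f]$ is the identity map. The identification is therefore
$$v\longmapsto[\widehat\theta(\nu)],$$
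which does not depend on the Weinstein neighbourhood. ∎

**Remark (the step that is avoided).** The proof of Theorem 6.3 in the arXiv version of [M] asserts that $\operatorname{Im}\big((\widehat\Omega|_{\mathcal F_f}/\widehat\Omega|_{\mathcal X})^{1/2}\big)$ is coexact for every small $f$. As stated, this needs correction.

Take the real circle in $\mathbb C/2\pi(\mathbb Z+i\mathbb Z)$ and $f=a(x)\xi$. Then $z=x+ia$ and $\zeta=(1-ia')\xi$, so the expression equals $a'/\sqrt{1+a'^2}$. For $a'=r(\cos x+\cos2x)$, its integral is $-\tfrac{3\pi}4r^3+O(r^5)$. So it is not coexact for small $r\ne0$. The proof above needs no statement of this kind.

## Appendix. Proof of Lemma 2

This is McLean's argument [McL]. It uses standard Schauder theory [GT].

The graph of $\alpha$ is Lagrangian exactly when $\alpha$ is closed. For $k\ge1$, let $Z_k$ be the Banach space of closed $C^{k,1/2}$ one-forms. Let $W_k$ be the space of $C^{k-1,1/2}$ top-degree forms with integral zero. By Stokes' theorem,
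$$\Phi(\alpha)=\big([\alpha],\ \alpha^*\operatorname{Im}\Omega\big)$$
maps $Z_k\cap\mathcal U$ into $H^1(X,\mathbb R)\times W_k$. It is smooth, since $\alpha^*\operatorname{Im}\Omega$ is a smooth function of the 1-jet of $\alpha$.

By (3), the variation field of the graphs of $t\alpha$ at $t=0$ is $J\alpha^\sharp$ modulo $TX$. Cartan's formula gives
$$D\Phi_0(\alpha)=\big([\alpha],\ Q(\alpha^\sharp\lrcorner\,\Omega|_X)\big)=\big([\alpha],\ -(Q^*\alpha)\,\Omega|_X\big).$$
This is an isomorphism, because the scalar Laplacian $Q^*Q$ maps $C^{k+1,1/2}/\mathbb R$ isomorphically onto the $C^{k-1,1/2}$ functions of mean zero.

For small $\mathcal U$, the inverse function theorem makes $\Phi$ a diffeomorphism from $Z_1\cap\mathcal U$ onto an open set. Let $U$ be the set of $e$ such that $(e,0)$ lies in that open set. The forms in $\mathcal U$ with special Lagrangian graph are exactly the forms $\alpha(e)=\Phi^{-1}(e,0)$, for $e\in U$.

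Locally, $\alpha(e)$ is the differential of a $C^{2,1/2}$ function solving a smooth second-order scalar equation. This equation is elliptic when $\mathcal U$ is small, so $\alpha(e)$ is smooth. The derivative $D\Phi$ at $\alpha(e)$ is invertible for $k=1$, and hence for every $k$ by linear elliptic regularity. The inverse function theorem then shows that $e\mapsto\alpha(e)$ is smooth into every $Z_k$. So the family is smooth on $X\times U$. ∎
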